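\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[The spherical $p+s$ spin glass at all temperatures and fields]{The spherical $p+s$ spin glass at all temperatures and external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the phase diagram of the spherical $p+s$ spin glass for every mixture, temperature and external field. On cooling, the Parisi measure runs through a subsequence of one of four lists of phases. We give a necessary and sufficient condition for each phase to be met, and we identify the critical temperatures. These are exactly the singularities of the free energy. There are at most five of them, and five is attained. The case of zero temperature and zero field is a theorem of Auffinger and Zhou.
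\end{abstract}

\maketitle

\section{Introduction and main results}

Fix integers $2\le p<s$, a parameter $\lambda\in(0,1)$ and a field $h\ge0$, and put
\[
\xi(x)=\lambda x^p+(1-\lambda)x^s,\qquad x\ge0 .
\]
Let $H_N$ be the centered Gaussian field on the sphere $\{\sigma\in\mathbb R^N:|\sigma|^2=N\}$ with covariance $N\xi(\sigma^1\cdot\sigma^2/N)$. The free energy of the spherical $p+s$ model at inverse temperature $\beta$ is
\[
F(\beta)=\lim_{N\to\infty}\frac1N\,\mathbb E\log\int\exp\Big(\beta H_N(\sigma)+\beta h\sum_{i=1}^N\sigma_i\Big)d\sigma ,
\]
where $d\sigma$ is the uniform probability measure. For a probability measure $\mu$ with compact support in $[0,1)$, set $\phi(x)=\beta\int_x^1\mu([0,r])dr$ and
\[
\cP_\beta(\mu)=\frac\beta2\Big(h^2\phi(0)+\int_0^1\Big(\xi''(x)\phi(x)+\frac1{\phi(x)}-\frac1{\beta(1-x)}\Big)dx\Big).
\]
The Crisanti--Sommers formula \cite{CS,Tal,Chen} says that $F(\beta)=\min_\mu\cP_\beta(\mu)$. The minimizer $\mu_\beta$ is unique and is called the Parisi measure. At zero temperature, Chen and Sen \cite{ChenSen} showed that the ground state energy is the minimum of
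\[
\frac12\Big(h^2\phi(0)+\int_0^1\Big(\xi''\phi+\frac1\phi\Big)dx\Big),\qquad \phi(x)=\Delta+\int_x^1\rho([0,r])dr,
\]
over $\Delta>0$ and measures $\rho$ on $[0,1)$, and that there is one minimizer $(\Delta_P,\rho_P)$. We write
\[
S(\beta)=\supp\mu_\beta\quad(\beta<\infty),\qquad S(\infty)=\supp\rho_P\cup\{1\},\qquad q(\beta)=\max S(\beta).
\]

Auffinger and Zhou \cite{AZ} determined the shape of $S(\beta)$ for $\beta=\infty$ and $h=0$. We remove both restrictions. The phases are named as follows.

\begin{definition}
The model is RS, 1-RSB or 2-RSB if $S(\beta)$ has one, two or three points. It is
\[
\begin{array}{llll}
\text{FRSB}&\text{if }S(\beta)=[a,b],\qquad&\text{1-FRSB}^-&\text{if }S(\beta)=\{a\}\cup[x,b],\\
\text{1-FRSB}^+&\text{if }S(\beta)=[a,y]\cup\{b\},\qquad&\text{2-FRSB}&\text{if }S(\beta)=\{a\}\cup[x,y]\cup\{b\},
\end{array}
\]
for some $a<x<y<b$.
\end{definition}

The first theorem lists what can happen on cooling. It involves the condition
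\begin{equation}\label{disc}
(p+s+1)^2>6ps .
\end{equation}

\begin{theorem}[Order of the phases]\label{thm:order}
Every choice of $(p,s,\lambda,h)$ falls in one of the four cases below. As $\beta$ increases over $(0,\infty]$, the model runs through a subsequence of the corresponding list, and each entry occupies an interval of $\beta$.
\begin{itemize}
\item[(A)] RS, 1-RSB.
\item[(B)] RS, 1-RSB, 2-RSB, 1-RSB.
\item[(C)] RS, 1-RSB, 1-FRSB$^-$, 2-FRSB, 2-RSB, 1-RSB.
\item[(D)] RS, FRSB, 1-FRSB$^+$, 1-RSB.
\end{itemize}
If \eqref{disc} fails, the case is always A. If \eqref{disc} holds, there are $0\le h_0\le h_1\le h_2<h_3$, depending on $(p,s,\lambda)$, such that for $h>0$ the case is
\[
\text{A if }h\le h_0\text{ or }h\ge h_3,\quad \text{B if }h_0<h\le h_1,\quad \text{C if }h_1<h<h_2,\quad \text{D if }h_2\le h<h_3 .
\]
Here $h_1<h_2$ if $p\ge3$. If $p=2$, then $h_2=0$ and $h=0$ belongs to case D.
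\end{theorem}

The second theorem says which subsequence occurs. Its constants are defined in Section \ref{sec:bound} by elementary equations. They do not depend on $\beta$, and they may exceed $1$.

\begin{theorem}[Phase diagram]\label{thm:diagram}
There is a constant $c\ge0$ and, outside case A, there are constants
\begin{align*}
&c<b_1=b_2<b_3<P_3&&\text{in case B},\\
&c<b_1<x_+<b_2<b_3<P_3,\quad b_2<P_2<P_3&&\text{in case C},\\
&c=b_1<x_+<b_2=b_3<P_2&&\text{in case D},
\end{align*}
such that for every $\beta\in(0,\infty]$ the phase is determined by $q=q(\beta)$ as in the table. A row is met at some finite $\beta$ if and only if its last entry holds, and it is then met on an interval of positive length.
\[
\begin{array}{l|l|l|l}
\text{case}&\text{range of }q&\text{phase}&\text{condition}\\ \hline
\text{all}&q\le c&\text{RS}&\text{none}\\
\text{A}&c<q&\text{1-RSB}&c<1\\
\text{B, C}&c<q\le b_1&\text{1-RSB}&c<1<P_3\\
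\text{C}&b_1<q\le x_+&\text{1-FRSB}^-&b_1<1<P_2\\
\text{D}&b_1<q\le x_+&\text{FRSB}&b_1<1<P_2\\
\text{C}&x_+<q<b_2&\text{2-FRSB}&x_+<1<P_2\\
\text{D}&x_+<q<b_2&\text{1-FRSB}^+&x_+<1<P_2\\
\text{B}&b_2<q<b_3&\text{2-RSB}&b_2<1<P_3\\
\text{C}&b_2\le q<b_3&\text{2-RSB}&b_2<1<P_3\\
\text{B, C, D}&b_3\le q&\text{1-RSB}&b_3<1
\end{array}
\]
\end{theorem}

We call $\beta\in(0,\infty)$ a \emph{transition point} if it separates two of these intervals. The transition points are computed in Proposition \ref{prop:temp}. They are also the phase transitions in the thermodynamic sense.

\begin{theorem}[Free energy]\label{thm:free}
The function $F$ is real analytic at $\beta\in(0,\infty)$ if and only if $\beta$ is not a transition point. In particular $F$ has at most five singular points. Whenever $p\ge3$ and \eqref{disc} holds, there are $\lambda$ and $h$ for which it has exactly five.
\end{theorem}

It remains to decide the case when $h=0$ and $p\ge3$. Define
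\[
G(t)=\frac{t\log t}{(t-1)^2}-\frac1{t-1}=\int_0^1\frac{r\,dr}{r+t(1-r)},\qquad \Phi(t)=t+ps\,G(t)-(p+s-1),
\]
and, under \eqref{disc},
\[
t_+=\frac{3(p-1)(s-1)}{2p+2s-4-\sqrt{(p+s+1)^2-6ps}} .
\]

\begin{theorem}[Zero field]\label{thm:zero}
Let $h=0$ and $p\ge3$. The case is A if and only if $\Phi\ge0$ on $(p-1,s-1)$. It is C if and only if \eqref{disc} holds and $\Phi(t_+)<0$. Otherwise it is B.

There are $s_1(p)<\infty$ and $s_2(p)\in[s_1(p),\infty]$ such that the case is A for $s<s_1(p)$, B for $s_1(p)\le s<s_2(p)$, and C for $s\ge s_2(p)$. Moreover, $s_2(p)<\infty$ if and only if $p\le13$.
\end{theorem}

\begin{remark}\label{rem:lambda}
Put $\lambda[b]=\lambda b^p/\xi(b)$, so that $b<1$ if and only if $\lambda<\lambda[b]$. When $h=0$, the scaling \eqref{scale} below shows that for each constant $b$ of Theorem \ref{thm:diagram} the number $\lambda[b]$ depends only on $(p,s)$. The conditions in the table are then intervals of $\lambda$. Taking $q=1$ gives the phase diagrams of \cite{AZ}, whose constants for $p\ge3$ are
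\[
\lambda_{2\to1}=\lambda[b_1],\quad \lambda_{2\to1F}=\lambda[x_+],\quad \lambda_{2\to2F}=\lambda[b_2],\quad \lambda_{1\to2}=\lambda[b_3].
\]
The constants $\lambda[P_2]$ and $\lambda[P_3]$ cannot be seen at zero temperature. For instance, if $\lambda[P_3]<\lambda<\lambda_{1\to2}$, the model leaves the 1-RSB phase on cooling and later returns to it.
\end{remark}

\begin{corollary}\label{cor}
(i) A phase other than RS and 1-RSB occurs for some $(\lambda,h,\beta)$ if and only if \eqref{disc} holds. If in addition $p\ge3$, all seven phases occur at positive temperature.

(ii) In cases C and D, suppose that $b_1<1\le b_2$. Then $\supp\mu_\beta$ contains an interval if and only if $\beta>(1-b_1)^{-1}\xi''(b_1)^{-1/2}$.

(iii) If $p\ge14$ and $h=0$, then $S(\beta)$ has at most three points for all $s$, $\lambda$ and $\beta$.
\end{corollary}

Part (ii) sharpens the low temperature corollary of \cite{AZ}, which states that the number of points in the support diverges as $\beta\to\infty$.

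We end the introduction with earlier work and with the idea of the proof. After the solution of the pure model in \cite{CS}, Crisanti and Leuzzi computed phase diagrams of $p+s$ models by the replica method, for $p=2$ in \cite{CL04}, for $p\ge3$ in \cite{CL07} (see also Krakoviack \cite{Kra}), and in a field in \cite{CL13}. The 2-RSB and mixed phases, and the distinction between continuous and discontinuous transition lines, are predictions of these papers. Talagrand \cite{Tal} characterized $\mu_\beta$ and showed the role of the convexity of $(\xi'')^{-1/2}$; see also \cite{AC} and, at zero temperature, \cite{ChenSen,JT17}. Jagannath and Tobasco \cite{JT18} used the sign changes of the second derivative of this function to confine $\mu_\beta$ to a finite dimensional family. Our Lemma \ref{lem:support}, which lists the possible supports, follows their idea. Results of that kind do not locate the phases. At zero temperature and zero field, Auffinger and Zeng \cite{AZeng} found 2-RSB examples, \cite{AZ} gave the phase diagram, and Zhou \cite{Zhou} gave bounds and criteria for mixtures with more terms. The first part of Theorem \ref{thm:zero} is the trichotomy of \cite{AZ} in another variable. For Ising spins, finite-step phases of every depth at positive temperature were recently constructed by Aronow and Lopatto \cite{AL}.

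Our starting point is that $\mu_\beta$ solves the zero temperature problem on the shorter interval $[0,q(\beta)]$. This relation appears in the work of Subag \cite{Subag} and of Huang and Sellke \cite{HS}. We let the length $L$ of the interval vary. In the plane of $L$ and the temperature, the largest point of the support is then constant along straight segments, and these segments cannot cross. This gives the order of the phases and shows which ones are skipped. We solve the zero temperature problem in a field by differentiating one-step solutions with respect to their endpoints. All the signs that we need come from the fact that $(\xi'')^{-1/2}$ is concave on at most one interval. No result of \cite{AZ} is used.

\section{Boundaries and examples}\label{sec:bound}

Here we define the constants of Theorems \ref{thm:order} and \ref{thm:diagram}. Existence and uniqueness, where they are not evident, are proved in Section \ref{sec:zero}.

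The function $k(x)=x\xi''(x)-\xi'(x)$ is an increasing bijection of $[0,\infty)$. Define $c$ by $k(c)=h^2$. Let $d=(\xi'')^{-1/2}$, which is strictly decreasing, with $d(0)=\infty$ if $p\ge3$. The function $\tau=x\xi'''/\xi''$ increases from $p-2$ to $s-2$ on $(0,\infty)$, and $x^2\xi''''/\xi''=(p+s-5)\tau-(p-2)(s-2)$. Since $d''$ has the sign of $3(\xi''')^2-2\xi''\xi''''$, it has the sign of
\begin{equation}\label{quad}
3\tau^2-2(p+s-5)\tau+2(p-2)(s-2).
\end{equation}
The roots of \eqref{quad} are $\tau_\pm=\frac13\big(p+s-5\pm\sqrt{(p+s+1)^2-6ps}\,\big)$. Let $J=\{x>0:d''(x)<0\}$. If \eqref{disc} fails, $J$ is empty. If \eqref{disc} holds, then $s>2p-1$, so the vertex of \eqref{quad} lies in $(p-2,s-2)$. The values of \eqref{quad} at $p-2$ and $s-2$ are $p(p-2)$ and $s(s-2)$. Hence
\[
J=(x_-,x_+),\qquad x_\pm^{\,s-p}=\frac{\lambda p(p-1)}{(1-\lambda)s(s-1)}\cdot\frac{\tau_\pm-p+2}{s-2-\tau_\pm},
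\]
and $x_-=0$ exactly when $p=2$.

For $0\le a<b$, the \emph{chord} $[a,b]$ is the pair $(\ell,W)$ such that $\ell$ is affine and positive on $[a,b]$,
\[
W''=\ell^{-2}-\xi'',\qquad W(a)=W'(a)=W(b)=W'(b)=0 .
\]
With $u=\ell(a)$ and $v=\ell(b)$, two integrations turn these conditions into
\begin{equation}\label{chord}
uv=\frac{b-a}{\xi'(b)-\xi'(a)},\qquad G\Big(\frac uv\Big)=\frac{\xi(b)-\xi(a)-\xi'(a)(b-a)}{(b-a)(\xi'(b)-\xi'(a))}.
\end{equation}
These are the one-step equations of \cite{CS}. The last fraction lies in $(0,\frac12)$ because $\xi'$ is increasing and strictly convex. Also $G'<0$, $G(1)=\frac12$ and $G(\infty)=0$. So the chord exists, is unique, has $u>v$, and depends analytically on $(a,b)$, also across $a=0$. Put
\[
m=-\ell',\qquad P=b+\frac vm,\qquad U=W''(a),\qquad V=W''(b),\qquad K=\frac a{u^2}-\xi'(a)=aU+k(a).
\]
All these are functions of $(a,b)$. The point $P$ is the zero of $\ell$, and $W$ is defined on $[0,P)$. The chord is \emph{admissible} if $W\ge0$ on $[a,b]$. It is \emph{strict} if $U>0$, $V>0$ and $W>0$ on $(a,b)$.

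Assume \eqref{disc}. For $y\in[x_-,x_+)$ there is one admissible chord $[y,b_*(y)]$ with $U=0$. If $p\ge3$, the admissible chords with $V=0$ form a curve $[a_*(x),x]$, $x_-<x\le x^*$, along which $\kappa(x)=K(a_*(x),x)$ is strictly decreasing. Set
\[
h_3^2=k(x_+),\qquad h_2^2=k(x_-),\qquad h_1^2=\kappa(\min(x_+,x^*)),\qquad h_0^2=\kappa(x^*),
\]
with $h_0=h_1=0$ if $p=2$. The remaining constants are as follows.
\begin{itemize}
\item In cases B and C, $b_1$ solves $\kappa(b_1)=h^2$. In case D, $b_1=c$.
\item In cases C and D, $b_2=b_*(b_1)$ and $P_2=P(b_1,b_2)$. In case B, $b_2=b_1$.
\item In cases B and C, $[a_3,b_3]$ is the only admissible chord with $K=h^2$ and $V>0$ that is not strict, and $P_3=P(a_3,b_3)$. In case D, $b_3=b_2$.
\end{itemize}

For $L>0$, the \emph{rescaled model} has mixture and field
\begin{equation}\label{scale}
\xi(L\,\cdot)/\xi(L)\qquad\text{and}\qquad h\sqrt{L/\xi(L)} .
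\end{equation}
It is the $p+s$ model with parameter $\lambda[L]$. Its chords are the rescaled chords of the original model. So it belongs to the same case, and its constants $c,x_\pm,b_i,P_i$ are the original ones divided by $L$. Let $S_L\subset[0,L]$ be $L$ times its set $S(\infty)$, and let $S_0=\{0\}$. A \emph{gap} of $S_L$ is a bounded component of $\mathbb R\setminus S_L$.

The transition points are the numbers
\[
\beta(b)=\sup\{\beta:q(\beta)\le b\},
\]
where $b<1$ is an endpoint of a range in Theorem \ref{thm:diagram}. Several of them may coincide. To each positive endpoint we attach two numbers:
\[
\begin{array}{l|l|l}
b&\Delta(b)&R(b)\\ \hline
c&d(c)&R_c\\
b_1\text{ in cases C, D}&d(b_1)&P_2\\
b_1\text{ in case B},\ x_+\text{ in cases C, D}&d(b)&b-d(b)/d'(b)\\
b_2\text{ in cases C, D}&v(b_1,b_2)&P_2\\
b_3\text{ in cases B, C}&v(a_3,b_3)&P_3
\end{array}
\]
Here $R_c$ is the supremum of the $L>c$ such that
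\[
\int_c^x(x-r)\Big(\xi''(c)\frac{(L-c)^2}{(L-r)^2}-\xi''(r)\Big)dr\ge0\qquad\text{for }c\le x<L .
\]

\begin{proposition}\label{prop:temp}
Let $b\in(0,1)$ be one of these endpoints. If $R(b)\ge1$, then
\[
\beta(b)=\frac{\Delta(b)}{1-b}.
\]
If $R(b)<1$, then $q$ jumps across $b$. In that case there are $y<b<z$ such that $(y,z)$ is a gap of $S_z$ whose chord has $P=1$ and $W\ge0$ on $[y,1)$, and every such pair satisfies $\beta(b)=m(y,z)$. Finally, if $h=0$, then $c=0$ and $\beta(0)^{-2}=\sup_{0<x<1}\xi(x)/(-x-\log(1-x))$.
\end{proposition}

The last formula is Talagrand's \cite{Tal}. The numerical values in the following examples are not used in any proof.

\begin{example}
Let $p=2$, $s=4$ and $h=0$. The equations $x_+=1$, $b_2=1$, $R(x_+)=1$ and $P_2=1$ hold when $\lambda/(2-2\lambda)$ equals $6$, about $0.638$, $3/8$ and about $0.238$, respectively. These are the four critical ratios in \cite[Table 1]{CL13}.
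\end{example}

\begin{example}
For $p=3$, condition \eqref{disc} reads $s\ge9$, and numerical evaluation of $\Phi$ gives $s_1(3)=13$ and $s_2(3)=15$. So for $9\le s\le12$ only RS and 1-RSB occur without a field, while all seven phases occur with a field.
\end{example}

Section \ref{sec:red} reduces positive temperature to the study of the sets $S_b$. Section \ref{sec:zero} determines these sets. Section \ref{sec:proofs} proves the results stated so far.

\section{Reduction to zero temperature}\label{sec:red}

Let $L>0$. For $\beta<\infty$, an \emph{$(L,\beta)$-profile} is a function $\phi(x)=\beta\int_x^L\mu([0,r])dr$, where $\mu$ is a probability measure with compact support $S\subset[0,L)$. An \emph{$(L,\infty)$-profile} is a finite function $\phi(x)=\Delta+\int_x^L\rho([0,r])dr$ with $\Delta>0$, and its support is $S=\supp\rho\cup\{L\}$. Profiles are concave and nonincreasing. A profile is a \emph{solution} if there is a function $w$ with
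\begin{equation}\label{crit}
w''=\phi^{-2}-\xi'',\qquad w'(0)=-h^2,\qquad w\ge0\text{ on }[0,L),\qquad w=0\text{ on }S,
\end{equation}
and, when $\beta=\infty$, with $w'(L)=0$. The only outside result that we need, besides the two variational formulas, is the following characterization.

\begin{theorem}[{\cite[Proposition 2.1]{Tal}, \cite[Theorems 1 and 2]{ChenSen}}]\label{thm:crit}
For each $\beta\in(0,\infty]$, the profile of the Parisi measure is the unique $(1,\beta)$-solution.
\end{theorem}

The substitution $\phi\mapsto\phi(L\,\cdot)\sqrt{\xi(L)}/L$, $w\mapsto w(L\,\cdot)/\xi(L)$ maps $(L,\beta)$-solutions bijectively to $(1,\beta\sqrt{\xi(L)})$-solutions of the model \eqref{scale}. Hence there is exactly one $(L,\beta)$-solution for every $L$ and $\beta$. We denote the $(b,\infty)$-solution by $\phi_b$. Its support is $S_b$, and we put $\Delta(b)=\phi_b(b)$.

For any solution, $w'=0$ and $w''\ge0$ on $S$. This includes the point $0$, since $0\in S$ forces $h=0$. On a gap, $\phi$ is affine, so $(\phi,w)$ is an admissible chord there.

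\begin{lemma}\label{lem:restrict}
Let $\phi$ be the $(L,\beta)$-solution, $\beta<\infty$, and let $x\ge\max S$ be a zero of $w$.
\begin{itemize}
\item[(i)] If $x>0$, then $\phi=\phi_x$ on $[0,x]$. Thus $S_x=S\cup\{x\}$ and $\Delta(x)=\beta(L-x)$.
\item[(ii)] Let $\beta<\beta'<\infty$ and $L'=x+\phi(x)/\beta'$. The $(L',\beta')$-solution equals $\phi$ on $[0,x]$ and $\beta'(L'-\cdot)$ on $[x,L']$. Its support is $S\cup\{x\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $w(x)=w'(x)=0$. The function in (ii) is a profile with the stated support. It is smaller than $\phi$ on $(x,L')$, so its function $w$ is larger than the old one there and unchanged on $[0,x]$.
\end{proof}

In particular,
\begin{equation}\label{key}
S(\beta)=S_{q(\beta)}\qquad\text{for all }\beta\in(0,\infty].
\end{equation}
For $L,T>0$ let $Q(L,T)$ be the largest point in the support of the $(L,1/T)$-solution. Part (ii) says that $Q=x$ on the open segment from $(x,0)$ to $(L,1/\beta)$. Write $w^\beta$ for the function $w$ of the $(1,\beta)$-solution.

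\begin{lemma}\label{lem:q}
The following hold on $0<\beta<\infty$.
\begin{itemize}
\item[(i)] If $x>0$ is a zero of $w^\beta$ and $\beta'>\beta$, then $q(\beta')>x$. So $q$ is nondecreasing, and strictly increasing where it is positive.
\item[(ii)] The measure $\mu_\beta$ is weakly continuous in $\beta$. The function $q$ is left continuous, and $q(\beta+)$ is the largest zero of $w^\beta$.
\item[(iii)] We have $q(\beta)\le c$ for small $\beta$, and $q(\beta)\to1$ as $\beta\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $x\ge q(\beta)$. Let $q'=q(\beta')$. If $q'<x$, the open segment from $(x,0)$ to $(1,1/\beta)$ crosses the one from $(q',0)$ to $(1,1/\beta')$. At the crossing $Q$ would take two values. If $q'=x$, then $\beta(1-x)=\Delta(x)=\beta'(1-x)$, which is also impossible.

(ii) Since $\phi(x)\le\beta(1-x)$, the equation $w'(q)=0$ gives
\begin{equation}\label{qbound}
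\frac q{1-q}\le\beta^2\big(\xi'(q)+h^2\big),\qquad q=q(\beta).
\end{equation}
So for $\beta_n\to\beta$ the supports stay in a compact subset of $[0,1)$. Along a subsequence, $\mu_{\beta_n}$ converges weakly to some $\mu$, and $w^{\beta_n}$ converges locally uniformly to some $w\ge0$ with $\int w\,d\mu=0$. The limit satisfies \eqref{crit}, so $\mu=\mu_\beta$ and $w=w^\beta$. Weak continuity makes $q$ lower semicontinuous, hence left continuous. The point $q(\beta+)$ is a zero of $w^\beta$, and by (i) it is the largest.

(iii) By \eqref{qbound}, $q\to0$ as $\beta\to0$, which suffices when $h>0$. If $h=0$, then \eqref{qbound} and $\xi'(q)\le q\xi'(1)$ give $q=0$ for small $\beta$. By \eqref{crit}, $q(\beta)=0$ if and only if
\begin{equation}\label{RS0}
h=0\quad\text{and}\quad -x-\log(1-x)\ge\beta^2\xi(x)\ \text{ on }[0,1).
\end{equation}
This fails for large $\beta$. Then $w''(q)\ge0$ gives $\beta(1-q)\le d(q)$, and $d(q)$ is nonincreasing in $\beta$. Hence $q\to1$.
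\end{proof}

The next lemma decides which values are skipped by $q$.

\begin{lemma}\label{lem:triangle}
Let $(y,z)$ be a gap of $S_z$ whose chord satisfies $W\ge0$ on $[y,P)$.
\begin{itemize}
\item[(i)] If $P\le1$, then $q(\beta)\notin(y,z]$ for all finite $\beta$. If $P=1$, then $q(m)=y$ and $q(m+)\ge z$.
\item[(ii)] Let $y<1<P$, and assume $y>0$ or $\ell(0)=d(0)$. For $\beta_0=\ell(y)/(1-y)$ we have $q(\beta_0)=q(\beta_0+)=y$, and $q(\beta)>y$ for $\beta>\beta_0$.
\item[(iii)] If $z<1<P$, then $q$ takes values in $(z-\varepsilon,z)$ for every $\varepsilon>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Continue $\phi_z$ by $\ell$ up to $P$. This gives the $(P,m)$-solution. Its support has largest point $y$, and its function $w$ vanishes at $z$. This proves the claim for $P=1$. Consider the triangle with vertices $(y,0)$, $(z,0)$ and apex $(P,1/m)$. By Lemma \ref{lem:restrict}, $Q=y$ on the left side and at the apex, and $Q=z$ on the open right side.

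(i) Suppose $q=q(\beta)\in(y,z]$. Then $Q=q$ on the segment from $(q,0)$ to $(1,1/\beta)$, including the upper end. If $q<z$, this segment meets neither side nor the apex. If $q=z$, it runs along the right side, since both lie on the line $L=z+\Delta(z)T$, and it stops before the apex. In both cases its upper end has $L<P$, so $P>1$.

(ii) The point $(1,1/\beta_0)$ lies on the open left side. By the proof of Lemma \ref{lem:restrict}(ii), $w^{\beta_0}>0$ on $(y,1)$. Now apply Lemma \ref{lem:q}. If $y=0$, note that $q(\beta)=0$ requires $w''(0)\ge0$, that is, $\beta\le d(0)=\beta_0$.

(iii) The line $L=1$ meets the open right side, so $q$ takes the value $z$. It is left continuous and strictly increasing there.
\end{proof}

\section{Zero temperature with an external field}\label{sec:zero}

In this section we find $S_b$ for all $b>0$.

\subsection{The shape of the support}

For an affine function $\ell$ let $e=d-\ell$. Where $\ell>0$, the function $\ell^{-2}-\xi''$ has the sign of $e$. We say that $e$ has the \emph{pattern} $(+,-,\dots)$ at $t_1<t_2<\cdots$ if $e(t_1)\ge0$, $e(t_2)\le0$, and so on. A zero may thus count as either sign. The pattern is strict if all the inequalities are strict.

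\begin{lemma}\label{lem:sign}
\begin{itemize}
\item[(i)] The pattern $(-,+,-,+,-)$ does not occur.
\item[(ii)] The pattern $(+,-,+,-)$ implies $J\ne\emptyset$ and $t_1<x_-<t_4$. The pattern $(-,+,-,+)$ implies $J\neq\emptyset$ and $t_1<x_+<t_4$.
\item[(iii)] For an admissible chord, $e$ has the strict pattern $(+,-,+)$ in $(a,b)$. For any chord such that $W$ is positive, nonpositive and positive at three increasing points of $(a,b)$, it has the strict pattern $(+,-,+,-,+)$ in $(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a pattern, the mean value theorem gives $r_i\in(t_i,t_{i+1})$ at which $e'$ alternates weakly in sign. (If $e(t_1)=\infty$, first move $t_1$ slightly to the right.) If $e'(r_i)\ge0\ge e'(r_{i+1})$, then $(r_i,r_{i+1})$ meets $J$. If $e'(r_i)\le0\le e'(r_{i+1})$, then $(r_i,r_{i+1})$ is not contained in $J$. Since $J$ is an interval, (i) and (ii) follow. For (iii), apply the mean value theorem to $W$ and then to $W'$. Note that $W$ vanishes on no interval, because $d$ is affine on no interval.
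\end{proof}

\begin{lemma}\label{lem:support}
Let $a=\min S_b$.
\begin{itemize}
\item[(i)] We have $a\le c$, with equality if $w''(a)=0$. Also $a=0$ if and only if $h=0$, and $S_b=\{b\}$ if and only if $b\le c$.
\item[(ii)] We have $S_b=\{a\}\cup[x,y]\cup\{b\}$ for some $a\le x\le y\le b$. If $x<y$, then $\phi_b=d$ on $[x,y]$ and $(x,y)\subset J$.
\item[(iii)] If $(a,x)$ is a gap, and $x<b$ or $w''(x)=0$, then $J\neq\emptyset$ and $c<x_-<b$.
\end{itemize}
Moreover, for $a'<b$, we have $S_b=\{a',b\}$ if and only if $[a',b]$ is admissible and $K(a',b)=h^2$.
\end{lemma}

\begin{proof}
(i) On $[0,a]$ the profile is a constant $u$. So $w'(a)=0$ reads
\begin{equation}\label{field}
h^2=\frac a{u^2}-\xi'(a)=a\,w''(a)+k(a).
\end{equation}
This gives the claims on $a$. If $b\le c$, the constant $u$ that satisfies \eqref{field} with $a=b$ has $w''\ge w''(b)\ge0$ on $[0,b]$, so it is the solution. In the same way, an admissible chord $[a',b]$ with $K=h^2$, continued by a constant on $[0,a']$, is a solution. Together with \eqref{field}, this proves the last assertion of the lemma.

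(ii) Let $(y,z)$ be a gap and $\ell$ its affine function. By concavity $\ell\ge\phi_b$. If $y>a$, then $\int_a^yw''=0$. So either $d<\phi_b$ somewhere in $(a,y)$, or $d=\phi_b$ on $(a,y)$. Since $d$ is not affine, in both cases $e<0$ somewhere in $(a,y)$. Likewise, if $z<b$, then $e<0$ somewhere in $(z,b)$. By Lemma \ref{lem:sign}(i) and (iii), these cannot both happen. Thus every gap has $a$ or $b$ as an endpoint, which gives the form of $S_b$. On an interval of $S_b$ we have $w''=0$, so $d=\phi_b$ is concave there.

(iii) First, $u\le d(c)$. For $h=0$ this is $w''(0)\ge0$. For $h>0$, convexity of $\xi'$ gives
\[
a/u^2=\xi'(a)-\xi'(c)+c\xi''(c)\ge a\xi''(c).
\]
So $e\ge0$ on $[a,c]$, where $\ell$ belongs to the gap $(a,x)$. The negative point of $e$ in this gap therefore lies to the right of $c$. It is followed by a positive point, and then by a point of $[x,b]$ with $e\le0$. Apply Lemma \ref{lem:sign}(ii) with $t_1=c$.
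\end{proof}

Suppose that $J=\emptyset$ or $c\ge x_+$, and let $b>c$. The set $S_b$ cannot begin with an interval, since that would give $a=c<x_+$. So it begins with a gap, and by (iii) it has two points. This is case A. \emph{For the rest of the section we assume \eqref{disc} and $c<x_+$.}

\subsection{Moving the endpoints of a chord}

\begin{lemma}\label{lem:var}
For each chord there are functions $\psi,\chi$, positive on $(a,b)$, with $\psi''(a)<0<\psi''(b)$ and $\chi''(a)>0>\chi''(b)$, such that
\[
\partial_aW=-U\psi,\qquad\partial_bW=V\chi .
\]
Consequently,
\begin{equation}\label{deriv}
\begin{aligned}
\partial_aU&=W'''(a)-U\psi''(a),&\qquad\partial_bU&=V\chi''(a),\\
\partial_aV&=-U\psi''(b),&\partial_bV&=W'''(b)+V\chi''(b),\\
\partial_aK&=U(1-a\psi''(a))+2am/u^3,&\partial_bK&=aV\chi''(a).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Both derivatives of $W$ lie in the four dimensional space of functions $f$ for which $\ell^3f''$ is affine. Let $f\ne0$ be in this space, with $f(a)=f'(a)=f(b)=0$. Then $\int_a^b(b-x)f''dx=0$, so $f''$ changes sign exactly once in $(a,b)$ and is nonzero at $a$ and $b$. If $f''(a)>0$, then $f$ is convex and then concave, so $f>0$ on $(a,b)$ and $f'(b)<0$. In particular an element of the space is determined by its data $(f(a),f'(a),f(b),f'(b))$. Let $\chi$ have data $(0,0,0,-1)$ and let $\psi$ have data $(0,1,0,0)$. We have just proved the properties of $\chi$, and those of $\psi$ follow by reflection. Differentiating the boundary conditions shows that $\partial_aW$ and $\partial_bW$ have data $(0,-U,0,0)$ and $(0,0,0,-V)$. Finally, \eqref{deriv} follows from the chain rule and $W'''+\xi'''=2m/\ell^3$.
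\end{proof}

\begin{lemma}\label{lem:large}
Given $M\ge x_+$, all chords $[a,b]$ with $a\le M$ and $b$ large enough are strict.
\end{lemma}

\begin{proof}
By \eqref{chord}, $uv\to0$ and $G(u/v)\to1/s$ as $b\to\infty$, uniformly in $a\le M$. So $u\to0$, and $e>0$ on $[a,M]$ for large $b$. Beyond $M$ the function $e$ is convex. As $W''$ is orthogonal to affine functions on $[a,b]$, it changes sign at least twice. Hence $W''$ is positive, negative and positive in turn, with $U,V>0$. This implies $W>0$ on $(a,b)$.
\end{proof}

\subsection{Marginal chords}

\begin{lemma}\label{lem:marg}
(i) An admissible chord with $V=0$ has $a<x_-<b$, $U>0$, and $W>0$ on $[0,b)\setminus\{a\}$. Also $W'''(b)\le0$, with equality only if $b>x_+$. For each $b$ there is at most one such chord. Conversely, a chord with $V=0$, $U>0$ and $W'''(b)<0$ is admissible.

(ii) An admissible chord with $U=0$ has $a<x_+<b$, $V>0$, and $W>0$ on $(a,P)\setminus\{b\}$. Also $W'''(a)\ge0$, with equality only if $a<x_-$. For each $a$ there is at most one such chord. Conversely, a chord with $U=0$, $V>0$ and $W'''(a)>0$ is admissible.
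\end{lemma}

\begin{proof}
We prove (i). Part (ii) is its mirror image. The strict pattern $(+,-,+)$ in $(a,b)$ is followed by $e(b)=0$, so $a<x_-<b$. By Lemma \ref{lem:sign}(i), $e>0$ to the left of this pattern. Thus $U>0$ and $W>0$ on $[0,a)$.

For any chord with $e(b)=0$, parts (i) and (iii) of Lemma \ref{lem:sign} show that $W$ cannot be nonpositive between two points of $(a,b)$ where it is positive. This gives both $W>0$ on $(a,b)$ and the converse statement.

Admissibility gives $W'''(b)\le0$. Equality means that $\ell$ is tangent to $d$ at $b$. If also $b\le x_+$, then $e<0$, and so $W<0$, just to the left of $b$.

Two such chords with the same $b$ have lines through $(b,d(b))$. If the slopes differed, one function $W$ would be strictly larger than the other on $[0,b)$, and would have no zero there. So the lines agree, and then so do the points $a$.
\end{proof}

\begin{lemma}\label{lem:right}
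For $y\in[x_-,x_+)$ there is an admissible chord $[y,b_*(y)]$ with $U=0$. The function $b_*$ is analytic, $b_*'<0$, and $b_*(y)\to x_+$ as $y\uparrow x_+$.
\end{lemma}

\begin{proof}
For $m\ge|d'(y)|$ let $\ell_m(x)=d(y)-m(x-y)$. Let $W_m''=\ell_m^{-2}-\xi''$ with $W_m(y)=W_m'(y)=0$, on the interval from $y$ to the zero of $\ell_m$. This function increases with $m$ and is nonnegative for large $m$. For $m=|d'(y)|$ it is negative just to the right of $y$. So the least $m$ with $W_m\ge0$ exceeds $|d'(y)|$, and for this $m$ we have $W_m'''(y)>0$. Near the zero of $\ell_m$, the function $W_m$ is positive, increasing and convex. Positivity near both ends therefore persists when $m$ is decreased slightly. By minimality $W_m$ has an interior zero, which is $b_*(y)$.

At this chord $\partial_aU>0$ and $\partial_bU>0$, by \eqref{deriv} and Lemma \ref{lem:marg}(ii). So the nearby chords with $U=0$ form an analytic curve of negative slope. They are admissible by Lemma \ref{lem:marg}(ii), and by uniqueness the curve is the graph of $b_*$. If $b_*(y)$ tended to some $b>x_+$ as $y\uparrow x_+$, then $[x_+,b]$ would be admissible with $U=0$, against the same lemma.
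\end{proof}

\begin{lemma}\label{lem:left}
Let $p\ge3$. The set $X$ of all $b$ for which there is an admissible chord $[a_*(b),b]$ with $V=0$ is an interval $(x_-,x^*]$. The function $\kappa(b)=K(a_*(b),b)$ is continuous and strictly decreasing, and it tends to $k(x_-)$ as $b\downarrow x_-$. For $b<x^*$ we have $W'''(b)<0$. For $b=x^*$ we have $a_*(b)=0$ or $W'''(b)=0$.
\end{lemma}

\begin{proof}
We first show that $X\neq\emptyset$. For $b\in J$ and $0\le m\le|d'(b)|$, let $\ell_m(x)=d(b)+m(b-x)$, and let $W_m''=\ell_m^{-2}-\xi''$ with $W_m(b)=W_m'(b)=0$. On $[0,b)$ this function decreases with $m$, and $W_0>0$. For $m=|d'(b)|$ it is negative just to the left of $b$. For the same $m$ it is positive at $0$ if $b$ is close to $x_-$, because the tangent to $d$ at $x_-$ lies below $d$ on $(0,x_-)$. The largest $m$ with $W_m\ge0$ on $[0,b]$ therefore has $W_m(0)>0$ and $W_m'''(b)<0$. By maximality $W_m$ has a zero in $(0,b)$, so $b\in X$.

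By Lemmas \ref{lem:large} and \ref{lem:marg}, $X$ is a bounded subset of $(x_-,\infty)$, and $0\le a_*<x_-$. Admissibility passes to limits. So $X$ is closed in $(x_-,\infty)$, and by uniqueness $a_*$ is continuous.

Let $b_0\in X$. Since $\partial_aV<0$, the nearby chords with $V=0$ form an analytic curve $a=\tilde a(b)$. Along it,
\[
\tilde a'(b)=\frac{W'''(b)}{U\psi''(b)},\qquad W'''(b)=\frac{2(m+d'(b))}{d(b)^3}.
\]
Suppose $W'''(b_0)=0$. Then $\tilde a'=V=0$ at $b_0$, so $m$ is stationary there by Lemma \ref{lem:var}. The derivative of $m+d'(b)$ is thus $d''(b_0)$, which is positive since $b_0>x_+$. So $W'''(b)$ changes from negative to positive at $b_0$.

Whether or not $W'''(b_0)$ vanishes, it follows that $W'''(b)<0$ and $\tilde a(b)>\tilde a(b_0)\ge0$ for $b$ slightly less than $b_0$. These chords are admissible by Lemma \ref{lem:marg}(i). Hence $X=(x_-,x^*]$. If $b_0<x^*$, the chords on the right of $b_0$ are admissible too, which rules out $W'''(b_0)=0$. So $a_*'<0$ and $\kappa'=a_*'\,\partial_aK<0$ on $(x_-,x^*)$. If $a_*(x^*)>0$ and $W'''(x^*)<0$, then $X$ would extend beyond $x^*$.

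As $b\downarrow x_-$, the point $a_*(b)$ increases to $x_-$, since no admissible chord with $V=0$ ends at $x_-$. Also $u>v=d(b)$ gives $0<U<\xi''(b)-\xi''(a_*(b))\to0$. Therefore $\kappa(b)\to k(x_-)$.
\end{proof}

\subsection{The 1-RSB phase}

Let $\cO$ be the set of $b>c$ for which $S_b$ has two points, and write $S_b=\{a(b),b\}$ for $b\in\cO$. Call $b\in\cO$ an \emph{exit point} if its chord has $V=0$ and $W'''(b)<0$. By Lemmas \ref{lem:marg} and \ref{lem:left}, at most one $b\in\cO$ has $V=0$.

\begin{lemma}\label{lem:one}
\begin{itemize}
\item[(i)] The set $\cO$ is closed in $(c,\infty)$ and contains all large $b$.
\item[(ii)] Let $b_0\in\cO$. For small $\varepsilon$, the interval $(b_0,b_0+\varepsilon)$ is disjoint from $\cO$ if $b_0$ is an exit point, and is contained in $\cO$ otherwise.
\item[(iii)] A point of $\cO$ with $V>0$ is interior to $\cO$ if and only if its chord is strict.
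\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:support}, $b\in\cO$ if and only if $K(a,b)=h^2$ has a root $a\in[0,c]$ with an admissible chord. This condition is closed. For large $b$ we have $K(0,b)=0\le h^2\le K(c,b)$ by Lemma \ref{lem:large}, and (i) follows.

If $h>0$, every root in $[0,c]$ has $a>0$ and $aU=h^2-k(a)\ge0$, so $\partial_aK>0$. Hence there is at most one root in $[0,c]$, and near $b_0\in\cO$ it lies on an analytic branch $a(b)$ of solutions of $K=h^2$. If $h=0$, the branch is $a\equiv0$. By Lemma \ref{lem:var}, along the branch
\begin{equation}\label{flow}
a'(b)=-\eta V,\qquad \frac{dW}{db}=V(\chi+\eta U\psi),
\end{equation}
where $\eta=a\chi''(a)/\partial_aK>0$ if $h>0$, and $\eta=0$ if $h=0$.

We claim that if $b_0\in\cO$ and $V>0$ along the branch on $(b_0,b]$, then the chord at $b$ is strict. First, $U>0$ on $(b_0,b]$. For $h>0$ this holds because $a$ decreases strictly from $a(b_0)\le c$, and for $h=0$ it holds because $\partial_bU>0$. Now fix $x\in(a(b),b)$. The values $b'\in[b_0,b]$ with $a(b')<x<b'$ form an interval ending at $b$. At its left end $W(x)\ge0$, since there either $b'=b_0$ or $x$ is an endpoint of the chord. By \eqref{flow}, $W(x)$ increases strictly along this interval. The claim follows. Since strictness is an open condition, we obtain (iii), and also (ii) when $V>0$ at $b_0$.

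Let $V=0$ at $b_0$. The function $E(b)=d(b)-v$ is $V$ times a positive analytic function. By \eqref{flow}, the derivative of $\ell$ along the branch is a multiple of $V$. So there are analytic functions $f,g$ with
\[
E'=d'(b)+m+fE,\qquad m'=gE .
\]
At an exit point $E'(b_0)<0$, so the chords of the branch just after $b_0$ have $V<0$ and are not admissible. They have $U>0$, so $a(b)\in[0,c]$ is the only candidate root, and $b\notin\cO$. If $b_0$ is not an exit point, then $E'(b_0)=0$ and $E''(b_0)=d''(b_0)>0$ by Lemma \ref{lem:marg}(i). So $V>0$ just after $b_0$, and the claim applies.
\end{proof}

We can now define the remaining cases. Case D is $x_-\le c<x_+$. Suppose $c<x_-$, so that $p\ge3$ and $h<h_2$. The case is A if there is no exit point. If there is an exit point $b_1$, the case is B when $b_1\ge x_+$, and C when $b_1<x_+$. For $h>0$, Lemma \ref{lem:left} turns this into the ranges in Theorem \ref{thm:order}. Indeed, $\kappa(b)=h^2$ has no solution for $h<h_0$, and has a solution $b<x^*$ for $h_0<h<h_2$. If $h=h_0>0$, then $a_*(x^*)>0$, so $W'''(x^*)=0$ and $x^*$ is not an exit point.

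When $c<x_-$, Lemma \ref{lem:support} shows that $(c,x_-]\subset\cO$. Lemma \ref{lem:one} then gives
\begin{equation}\label{O}
\cO=(c,\infty)\ \text{ in case A},\qquad \cO=(c,b_1]\cup[b_3,\infty)\ \text{ in cases B and C},
\end{equation}
with $b_1<b_3<\infty$. Part (iii) of that lemma shows that $[a_3,b_3]=[a(b_3),b_3]$ is the chord described in Section \ref{sec:bound}. It satisfies
\begin{equation}\label{ext}
W\ge0\quad\text{on }[a_3,P_3).
\end{equation}
If $U=0$, this is Lemma \ref{lem:marg}(ii). Otherwise $W$ has a zero in $(a_3,b_3)$, so $e$ has the pattern $(-,+,-,+)$ there. By Lemma \ref{lem:sign}(i), $e>0$ from then on, and \eqref{ext} follows.

\subsection{The FRSB and 2-RSB phases}

\begin{proposition}\label{prop:zero}
For every $b\ge0$, the type of $S_b$ is the one given for $q=b$ in the table of Theorem \ref{thm:diagram}.
\end{proposition}

\begin{proof}
Lemma \ref{lem:support}(i) covers $b\le c$, and case A is done. Suppose that $S_b$ has a component $[x,y]$ with $x<y$. Then $w''=0$ on $[x,y]\subset[x_-,x_+]$. If $x=\min S_b$, then $x=c$, and we are in case D. Otherwise the gap before $x$ is an admissible chord with $V=0$ and $K=h^2$. Since $x<x_+$, the point $x$ is an exit point, and we are in case C. In both cases $x=b_1$. On the right, either $b=y\le x_+$, or $[y,b]$ is an admissible chord with $U=0$, and then $b=b_*(y)<b_*(b_1)$. So intervals occur only in cases C and D, and only for $b_1<b<b_2$.

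Conversely, in these cases let $b_1<b\le b_2$. Put $y=b$ if $b\le x_+$, and $y=b_*^{-1}(b)$ otherwise. Define
\begin{equation}\label{glue}
\phi=\phi_{b_1}\text{ on }[0,b_1],\qquad\phi=d\text{ on }[b_1,y],\qquad\phi=\ell\text{ on }[y,b],
\end{equation}
where $\ell$ belongs to the chord $[y,b]$ and pieces of length zero are omitted. This function is continuous. It is concave, because the chord ending at $b_1$ in case C has $W'''(b_1)<0$, that is, $m<|d'(b_1)|$, and the chord $[y,b]$ has $W'''(y)>0$, that is, $m>|d'(y)|$. The functions $w$ of the pieces are nonnegative and have double zeros at the junctions. Hence $\phi=\phi_b$. Its support has the type stated in the table. For $b=b_2$ the support is $\{a(b_1),b_1,b_2\}$ in case C, which gives $b_2<b_3$, and it is $\{c,b_2\}$ in case D.

For all other $b>c$ the set $S_b$ is finite, so it has two or three points. In cases B and C, \eqref{O} says which. In case D, Lemma \ref{lem:support}(iii) excludes three points.
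\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The phase diagram}

\begin{proof}[Proof of Theorems \ref{thm:order} and \ref{thm:diagram}]
By \eqref{key} and Proposition \ref{prop:zero}, the phase is determined by $q(\beta)$ as stated. Since $q$ is nondecreasing, Theorem \ref{thm:order} follows.

We turn to the last column. In each row we show that the condition is necessary, and that it makes $q$ take a value in the interior of the range. By left continuity such a row is met on an interval of positive length. Recall that $q(\beta)<1$ for finite $\beta$ and that $q(\beta)\to1$. This settles the rows with unbounded range, and the RS row is Lemma \ref{lem:q}(iii).

In cases C and D, Lemma \ref{lem:marg}(ii) allows us to apply Lemma \ref{lem:triangle} to the gap $(b_1,b_2)$. By part (i), the ranges $(b_1,x_+]$ and $(x_+,b_2)$ are met only if $P_2>1$. If $b_1<1<P_2$, the first is met by part (ii). If $x_+<1<P_2$, the second is met by part (iii) when $b_2<1$, and because $q\to1$ when $b_2\ge1$.

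In cases B and C, \eqref{ext} allows us to apply Lemma \ref{lem:triangle} to the gap $(a_3,b_3)$, where $a_3\le c$. So $q$ takes values in $(c,b_3)$ only if $P_3>1$. If $P_3>1$, it takes values just below $\min(1,b_3)$. This settles the 2-RSB rows and the necessity for the range $(c,b_1]$.

Now let $c<1<P_3$, $\beta_0=\beta(c)$ and $z=q(\beta_0+)$. We have just seen that $q$ takes a value in $(c,b_3)$, so $z<b_3$. The model is RS at $\beta_0$, so $S_z=S(\beta_0)\cup\{z\}$ has at most two points. Hence $z\le b_1$. If $z=b_1$, then near $b_1$ the function $w^{\beta_0}$ would be the function $W$ of the chord $[a(b_1),b_1]$. That function changes sign at $b_1$, since $V=0$ and $W'''(b_1)<0$. So $z<b_1$, and $q(\beta)\in(c,b_1)$ just after $\beta_0$.

It remains to show that $P_2<P_3$ in case C. By \eqref{scale} we may assume $P_2=1$. By Lemma \ref{lem:triangle}(i), $q$ then takes the value $b_1\in(c,b_3)$, so $P_3>1$.
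\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:temp}]
The listed values of $\Delta(b)$ are the values $\phi_b(b)$ found in Section \ref{sec:zero}. We claim that the continuation of $\phi_b$ by the line from $(b,\Delta(b))$ to $(L,0)$ is a solution exactly when $b<L\le R(b)$. It has to be concave and to have $w\ge0$. Both conditions are closed in $L$ and persist when $L$ decreases. For $b=c$ the claim is the definition of $R_c$. For $b_1$ in cases C and D it is the construction in Lemma \ref{lem:right}. In the third row, $w\ge0$ forces the line to be at least as steep as the tangent to $d$ at $b$, and this suffices because $d$ is convex on $[b,\infty)$. In the last two rows, concavity forces $L\le P$, and $L=P$ gives a solution by Lemma \ref{lem:marg}(ii) and \eqref{ext}.

If $R(b)\ge1$, then at $\beta=\Delta(b)/(1-b)$ we have $q(\beta)\le b$ and $w^\beta(b)=0$. By Lemma \ref{lem:q}(i), $\beta=\beta(b)$. Suppose $R(b)<1$, and put $\beta_0=\beta(b)$, $y=q(\beta_0)$ and $z=q(\beta_0+)$. Then $y\le b\le z$. By Lemma \ref{lem:restrict}(i) and the claim, $b$ is not a zero of $w^{\beta_0}$, so $y<b<z$. Thus $(y,z)$ is a gap of $S_z$ with $\ell(x)=\beta_0(1-x)$ and $W=w^{\beta_0}$. Conversely, any pair as in the statement has $\beta(b)=m$ by Lemma \ref{lem:triangle}(i). The last formula is \eqref{RS0}.
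\end{proof}

\subsection{The free energy}

Let $\mu,\tilde\mu$ be signed measures of total mass one, compactly supported in $[0,1)$, whose functions $\phi,\tilde\phi$ are positive on $[0,1)$. Let $w''=\phi^{-2}-\xi''$ and $w'(0)=-h^2$. Expanding $1/\tilde\phi$ and integrating by parts twice gives
\begin{equation}\label{expand}
\cP_\beta(\tilde\mu)-\cP_\beta(\mu)=\frac{\beta^2}2\int w\,d(\tilde\mu-\mu)+\frac\beta2\int_0^1\frac{(\tilde\phi-\phi)^2}{\phi^2\tilde\phi}\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Fix $\beta_0<\infty$ and let $q_0=q(\beta_0)$. By Theorem \ref{thm:diagram}, the phase at $\beta_0$ persists on at least one side of $\beta_0$. At a transition point the other side has a different type of support, because the table shows that the 2-RSB row is met whenever both 1-RSB rows are met. There are three possibilities.

\emph{Step 1: $S(\beta_0)$ has $n<\infty$ points.} We continue the minimizer by the implicit function theorem, as is done for Ising spins in \cite{AL}. Parametrize measures with $n$ atoms by their masses $m_i$ and positions $x_i$, keeping the first atom at $0$ if $h=0$. Then $\cP_\beta$ is analytic in these coordinates and in $\beta$. The differential of $\phi$ in $L^2$ is
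\[
\beta\sum_i\big((1-\max(x,x_i))\,\delta m_i-m_i\mathbf 1_{\{x<x_i\}}\,\delta x_i\big).
\]
It is injective, since its jumps determine the $\delta x_i$ and its slopes determine the $\delta m_i$. With $\mu=\mu_{\beta_0}$, the first term in \eqref{expand} is nonnegative. So the Hessian of $\cP_{\beta_0}$ at $\mu_{\beta_0}$ is positive definite, and this critical point continues to a locally unique analytic family $\nu_\beta$.

If $\mu_\beta$ consists of $n$ atoms and $\beta$ is near $\beta_0$, weak continuity gives $\mu_\beta=\nu_\beta$. Otherwise $F(\beta)<\cP_\beta(\nu_\beta)$, by uniqueness of the minimizer. So $F$ agrees with an analytic function on both sides of $\beta_0$ if $\beta_0$ is not a transition point, and on exactly one side if it is.

\emph{Step 2: case C or D, and $x_+<q_0<b_2$.} By Lemma \ref{lem:support}(ii), $S(\beta_0)\cup\{z\}$ is not a possible support for any $z>q_0$. So $q$ is continuous at $\beta_0$, which is not a transition point. Along the chords $[b_*^{-1}(b),b]$ we have $U=0$, hence $dW/db=V\chi$ and
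\[
\Delta'(b)=-m-\tfrac12v^3V\chi''(b)>-m .
\]
At $b=q_0$ we have $m\le\beta_0$ by concavity. The implicit function theorem, applied to $\Delta(q)=\beta(1-q)$, shows that $q$ is analytic at $\beta_0$. By \eqref{glue}, so is $F$.

\emph{Step 3: case C or D, and $b_1<q_0\le x_+$.} Concavity gives $\beta_0\ge|d'(q_0)|$. Suppose first that this is strict. Then $d(x)=\beta(1-x)$ has an increasing analytic solution $x(\beta)$ with $x(\beta_0)=q_0$. Let $\nu_\beta$ be the signed measure whose function $\phi$ equals $\phi_{b_1}$ on $[0,b_1]$, equals $d$ on $[b_1,x(\beta)]$, and equals $\beta(1-\cdot)$ afterwards. Then $\cP_\beta(\nu_\beta)$ is analytic. For $\beta$ near $\beta_0$ with $q(\beta)\le x_+$ we have $\mu_\beta=\nu_\beta$, because a jump of $q$ would create a last gap and so would end beyond $x_+$. Thus $F$ is analytic if $\beta_0$ is not a transition point.

Let $\beta_0$ be a transition point and let $\beta$ be slightly larger. If $q_0<x_+$, then $\nu_\beta$ is a probability measure other than $\mu_\beta$, so $F(\beta)<\cP_\beta(\nu_\beta)$. If $q_0=x_+$, then $d$ is convex on $[x(\beta),1)$ and lies above $\beta(1-\cdot)$ there. So the function $w$ of $\nu_\beta$ is nonnegative and vanishes on $\supp\nu_\beta$. Also $\nu_\beta\ne\mu_\beta$, since $\nu_\beta$ is not positive. Now \eqref{expand} gives $F(\beta)>\cP_\beta(\nu_\beta)$. In both cases $F$ is not analytic at $\beta_0$.

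Suppose finally that $\beta_0=|d'(q_0)|$. Then $q_0=x_+$, since otherwise $w^{\beta_0}<0$ just after $q_0$. So $\beta_0$ is a transition point. For slightly smaller $\beta$ we have shown that $F$ and $q$ are analytic. Since $\mu_\beta$ is a minimizer, $F'(\beta)=h^2\phi(0)+\int_0^1\xi''\phi$ there, and hence
\[
F''(\beta)=\int_{q(\beta)}^1\xi''(x)(1-x)\,dx .
\]
If $F$ were analytic at $\beta_0$, then $q$ would have a finite left derivative at $\beta_0$. Differentiating $d(q)=\beta(1-q)$ would give $0=1-q_0$, which is false.

\emph{Step 4: five transitions.} Each list in Theorem \ref{thm:order} has at most six entries. Let $p\ge3$, assume \eqref{disc}, and fix $\lambda$. For $h=h_2>0$ we are in case D with $b_1=x_-$. Choose $b$ with $b_*(x_-)<b<P(x_-,b_*(x_-))$. This point is interior to $\cO$, and its chord has $V>0$ by Lemma \ref{lem:support}(iii). So the chord is strict by Lemma \ref{lem:one}(iii). Since $\partial_aK>0$, we still have $b\in\cO$ for $h$ slightly below $h_2$. For such $h$ the case is C, and $b_1$ is close to $x_-$ by Lemma \ref{lem:left}. Thus $b_1<b<P_2$, and \eqref{O} gives $b_3\le b$. Apply \eqref{scale} with $L\in(b,P_2)$. The rescaled model has $b_3<1<P_2<P_3$, so it meets all six entries of list C.
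\end{proof}

\subsection{Zero field}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The variable $t=b\xi''(b)/\xi'(b)$ increases from $p-1$ to $s-1$ as $b$ runs over $(0,\infty)$. We have
\[
\frac{\xi(b)}{b\xi'(b)}=\frac{p+s-1-t}{ps},\qquad\tau(b)=p+s-3-\frac{(p-1)(s-1)}t,
\]
so $b=x_+$ corresponds to $t=t_+$. By \eqref{chord}, the chord $[0,b]$ has $V=(u/v-t)\xi'(b)/b$ and $G(u/v)=(p+s-1-t)/(ps)$. Hence $V(0,b)<0$ if and only if $\Phi(t)<0$.

If $V(0,b)<0$, then $b\notin\cO$, so there is an exit point $b_1<b$. Conversely, $V(0,b)<0$ just after an exit point. This proves the criterion for case A. It also shows that the case is C if $V(0,b)<0$ for some $b\le x_+$.

In case C, compare $\phi_{x_+}$ with the line $\ell$ of the chord $[0,x_+]$. The nonzero function $\phi_{x_+}^{-2}-\ell^{-2}$ is orthogonal to affine functions on $[0,x_+]$. So the concave function $\phi_{x_+}-\ell$ changes sign twice, and it is negative at $x_+$. Thus $\ell(x_+)>d(x_+)$, which means $\Phi(t_+)<0$.

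The inequality $\Phi(t)<0$ can be written as
\begin{equation}\label{mono1}
s\,(1-pG(t))>t-p+1 .
\end{equation}
For fixed $t>p-1$, it persists when $s$ increases, and it holds for large $s$ if and only if $pG(t)<1$. This gives $s_1(p)<\infty$. Put $\theta=1-(p-1)/t$, so that $\tau=p-2+\theta(s-1)$. By \eqref{quad}, $b\in J$ if and only if
\begin{equation}\label{mono2}
\theta(3\theta-2)+\frac{4(p-1)\theta}{s-1}+\frac{p(p-2)}{(s-1)^2}<0 .
\end{equation}
This also persists when $s$ increases. It holds for large $s$ if and only if $\theta<2/3$, that is, $t<3p-3$. By the preceding paragraphs, the case is C if and only if some $t\in(p-1,s-1)$ satisfies both \eqref{mono1} and \eqref{mono2}. So $s_2(p)$ exists, and since $G$ is decreasing, it is finite if and only if $pG(3p-3)<1$.

With $t=3p-3$, the last inequality is equivalent to
\[
f(t):=\log t-\frac{4(t-1)}{t+3}<0 .
\]
Now $f(1)=0$ and $f'(t)=(t-1)(t-9)/(t(t+3)^2)$. Moreover $\log36<3.584<140/39$ and $\log39>3.66>152/42$. So $f<0$ on $(1,36]$ and $f>0$ on $[39,\infty)$. The condition is therefore $p\le13$.
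\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{disc} fails, the case is A. If it holds, case D occurs for some $h$, and so does case C when $p\ge3$. By \eqref{scale} we can place the point $1$ in the interior of any bounded range to the right of $c$ in the table, and that phase is then met for all large $\beta$. This proves (i). Part (ii) follows from Lemma \ref{lem:triangle}(ii) for the gap $(b_1,b_2)$, since $q(\beta)<1\le b_2<P_2$. Part (iii) follows from Theorems \ref{thm:order} and \ref{thm:zero}.
\end{proof}

\end{document}
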